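\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defn}{Definition}
\newtheorem*{example*}{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Wide}{\operatorname{Wide}}
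\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Multiplicity stability for outer automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 A global representation assigns to each finite group $G$ a representation
 of $\Out(G)$, compatibly with surjections. We prove that finitely generated
 global representations satisfy all three Church--Farb stability conditions,
 including multiplicity stability, along any tower of finite groups with the
 embedding property. No noetherian hypothesis is needed. For an object
 presented by groups of order at most $N$, the multiplicities depend only on
 which groups of order at most $N^2$ occur as quotients. We deduce a
 multi-parameter stability theorem covering all finite abelian groups, and a
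 character formula valid for all sufficiently free groups. The results apply
 to the geometric fixed points of every compact rational global spectrum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we describe how the representations that make up a global
representation break into irreducibles. Church and Farb~\cite{CF} call a
sequence of representations stable if three things eventually happen: the
structure maps are injective, their images generate, and the multiplicities
of the irreducibles (suitably named) are constant. Pol and
Strickland~\cite{PS} introduced a category in which the sequence is replaced
by the outer automorphism groups of all finite groups at once. They obtained
the first two conditions for the one-parameter families of cyclic $p$-groups
and of free $\ZZ/p^e$-modules. Their proof rests on a noetherian theorem for
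abelian $p$-groups, and they showed that the noetherian property fails for
the family of all finite groups.

This leaves three questions. Does the third condition hold? What does
stability mean when the groups do not form a sequence? Does any of it survive
for nonabelian groups? We answer each of these.

\subsection*{The setting}
Let $k$ be a field of characteristic zero. We write $\G$ for the category
whose objects are finite groups and whose morphisms are surjections up to
conjugacy. Let $\U\leq\G$ be a full subcategory that is closed under
quotients, for example $\G$ itself, and let $\A\U$ be the category of
contravariant functors from $\U$ to $k$-vector spaces. It has projective
generators $e_H=k[\U(-,H)]$. For a right $k[\Out(H)]$-module $V$ we put
$e_{H,V}=V\otimes_{k[\Out(H)]}e_H$. We call $\U$ a \emph{global family} if it
is also closed under subgroups, and \emph{multiplicative} if it is closed
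under finite products.

As $\A\U$ need not be locally noetherian, finitely generated objects are too
small a class. We will use the following instead.

\begin{defn}
 Let $X$ be an object of $\A\U$.
 \begin{itemize}
  \item We say that $X$ is \emph{bounded} if it is a subquotient of a
   finitely generated object.
  \item We say that $X$ has \emph{degree at most $N$} if it is the homology
   of a complex $P'\to P\to P''$ whose terms are retracts of finite sums of
   objects $e_H$ with $|H|\leq N$.
 \end{itemize}
\end{defn}

Thus finitely presented objects have finite degree, and objects of finite
degree are bounded.

\subsection*{Naming the irreducibles}
We say that $G$ is \emph{homogeneous} if any two surjections $G\to H$ differ
by an automorphism of $G$. For finite groups this is equivalent to the
embedding property of field arithmetic~\cite{HL}. The examples include:
\begin{itemize}
 \item the groups $(\ZZ/p^e)^n$, and the powers $S^n$ of a finite simple
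  group;
 \item the quotient $T_{n,s}$ of the free group $F_n$ by the intersection of
  all normal subgroups $K$ such that $F_n/K$ lies in $\U$ and has order at
  most $s$.
\end{itemize}
In particular, every finite group is a quotient of a homogeneous one.

For $Q\in\U$, let $L_Q\leq e_Q$ be the common kernel of the maps
$e_Q\to e_{Q'}$ induced by the non-invertible morphisms $Q\to Q'$. For an
irreducible right $k[\Out(Q)]$-module $V$, put
$L_{Q,V}=V\otimes_{k[\Out(Q)]}L_Q$. If $G$ is homogeneous then each
$\Out(G)$-representation $L_{Q,V}(G)$ is zero or irreducible, and the nonzero
ones are pairwise distinct, see Proposition~\ref{prop-irreducible}. We write
$m_{Q,V}(Y)$ for the multiplicity of $L_{Q,V}(G)$ in a representation $Y$,
with the convention that this is zero if $L_{Q,V}(G)=0$.

\subsection*{Representation stability}
Our first result gives all three conditions of Church and Farb.

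\begin{thm}\label{thm-tower}
 Let $X\in\A\U$ be bounded, and let $G_0\leftarrow G_1\leftarrow\dotsb$ be a
 tower of homogeneous groups in $\U$. Then the following hold for all large
 $n$.
 \begin{itemize}
  \item[(a)] The map $X(G_n)\to X(G_{n+1})$ is injective.
  \item[(b)] Its image generates $X(G_{n+1})$ under the action of
   $\Out(G_{n+1})$.
  \item[(c)] We have $X(G_n)\simeq\bigoplus L_{Q,V}(G_n)^{m_{Q,V}}$, where
   the sum is finite and the numbers $m_{Q,V}$ do not depend on $n$.
 \end{itemize}
\end{thm}

For objects of finite degree there is no need to choose a tower, and the
stable range is explicit.

\begin{thm}\label{thm-uniform}
 Let $X\in\A\U$ have degree at most $N$. For a homogeneous group $G\in\U$,
 let $\Sigma(G)$ be the set of isomorphism classes of quotients of $G$ of
 order at most $N^2$.
 \begin{itemize}
  \item[(a)] The multiplicities $m_{Q,V}(X(G))$ depend only on $X$ and
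   $\Sigma(G)$.
  \item[(b)] If $G'\to G$ is a morphism of homogeneous groups and
   $\Sigma(G')=\Sigma(G)$, then $X(G)\to X(G')$ is injective and its image
   generates.
  \item[(c)] There are integers $c_{Q,V}$, depending only on $X$ and
   $\Sigma(G)$, such that
   \[ [X(G)]=\sum_{|Q|\leq N}\sum_V c_{Q,V}\,[e_{Q,V}(G)] \]
   in the representation ring of $\Out(G)$.
 \end{itemize}
\end{thm}

So $X$ exhibits only finitely many decomposition patterns across all
homogeneous groups. Part~(c) plays the role of the character polynomials
of~\cite{CEF}. If $\U$ is a multiplicative global family and $s\geq N^2$, it
follows that the sequence $X(T_{n,s})$ is stable for $n\geq 2\log_2N$, and
that its dimension in this range has the form $\sum_{j\leq N}b_jj^n$ with
$b_j\in\mathbb{Q}$. This range is sharp, see Remark~\ref{rem-sharp}.

\begin{example*}
 Take $\U=\G$ and $G=T_{n,36}$. Then $e_{S_3}(G)$ is the permutation
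 representation on conjugacy classes of generating $n$-tuples in the
 symmetric group $S_3$. For $n\geq 3$ it is the sum of the three irreducibles
 $L_1(G)$, $L_{C_2}(G)$ and $L_{S_3}(G)$, whose dimensions are $1$, $2^n-2$
 and $(2^n-1)(3^{n-1}-3)/2$.
\end{example*}

\subsection*{Abelian groups}
Most finite abelian groups are not homogeneous, and the pairs $(Q,V)$ are too
few to name the irreducibles of their automorphism groups. We repair this by
replacing $Q$ with a module over an Auslander algebra. Let $\Z$ be the family
of finite abelian groups. For $A\in\Z$ and a prime power $q>1$, let $a_q(A)$
be the number of summands $\ZZ/q$ in $A$.

\begin{thm}\label{thm-abelian}
 Let $X\in\A\Z$ have finite degree. Suppose that the groups $H$ in a defining
 complex can be generated by $r$ elements, and let $\ell$ be any common
 multiple of their exponents.
 \begin{itemize}
  \item[(a)] If $\ell A=0$, then $X(A)$ is a sum of the irreducible
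   $\Aut(A)$-representations $L_{B,V}(\widehat{A})$ of
   Section~\ref{sec-abelian}, and the multiplicities depend only on the
   numbers $\min(a_q(A),2r)$.
  \item[(b)] If $A$ and $A'$ are killed by $\ell$ and these numbers agree,
   then for every split surjection $A'\to A$ the map $X(A)\to X(A')$ is
   injective and its image generates.
  \item[(c)] For arbitrary $A\in\Z$, put $a_q=a_q(A/\ell A)$. On each of the
   finitely many regions where the numbers $\min(a_q,2r)$ are constant,
   $\dim X(A)$ is a polynomial in the variables $p^{a_q}$. Here $p$ denotes
   the prime dividing $q$.
 \end{itemize}
\end{thm}

By~\cite[Section 13]{PS}, a finitely generated object on abelian $p$-groups
is finitely presented. So the theorem describes every such object on all
abelian $p$-groups simultaneously.

\subsection*{Sufficiently free groups}
We can also treat groups on which no symmetry is assumed.

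\begin{defn}
 A group $G\in\U$ is \emph{$N$-free} if for every morphism $B\to A$ in $\U$
 with $|B|\leq N$, every surjection $G\to A$ lifts to a surjection $G\to B$.
\end{defn}

\begin{thm}\label{thm-free}
 Let $\U$ be a multiplicative global family, and let $X\in\A\U$ be bounded.
 There is a number $N$, and there are integers $m_{Q,V}\geq 0$ and $c_{Q,V}$
 which are almost all zero, such that for every $N$-free group $G$:
 \begin{itemize}
  \item[(a)] $X(G)\simeq\bigoplus L_{Q,V}(G)^{m_{Q,V}}$;
  \item[(b)] $[X(G)]=\sum c_{Q,V}[e_{Q,V}(G)]$;
  \item[(c)] the map $X(G)\to X(G')$ is injective for every morphism
   $G'\to G$.
 \end{itemize}
 If $X$ is finitely generated then
 $m_{Q,V}=\dim\Hom(X,e_{Q,V})/\dim\End(V)$.
\end{thm}

Here the representations $L_{Q,V}(G)$ need not be irreducible. Our results do
not describe $X(G)$ for an arbitrary finite group $G$, and some restriction
is unavoidable. In Example~\ref{ex-graphs} we give a finitely presented
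object whose dimensions are not covered by any finite list of formulae of the
above kind.

\subsection*{Global homotopy theory}
In~\cite{PS}, stability was obtained for compact rational global spectra on
the family of abelian $p$-groups. We remove the restriction on the family and
add the missing third condition.

\begin{thm}\label{thm-spectra}
 Let $\U$ be any global family of finite groups, let $E$ be a compact
 rational $\U$-global spectrum, and let $j\in\ZZ$. Then the object
 $G\mapsto\pi_j(\Phi^GE)$ has finite degree. Theorems~\ref{thm-tower}
 and~\ref{thm-uniform} therefore apply to it, as do
 Theorem~\ref{thm-abelian} when $\U=\Z$ and Theorem~\ref{thm-free} when $\U$
 is multiplicative.
\end{thm}

\subsection*{Related work}
Multiplicity stability is due to Church--Ellenberg--Farb~\cite{CEF} for
FI-modules, and to Gan--Watterlond~\cite{GW} for VI-modules; see
also~\cite{Nagpal}. The latter is the case of elementary abelian $p$-groups
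in our setting. Powers of a nonabelian simple group lead to the
$\mathrm{FI}_G$-modules of~\cite{SS}. The subsequent literature on global
representations~\cite{BBPSW1,BBPSW2,Xu} is concerned with homological algebra
and tensor-triangular geometry, and we know of no earlier multiplicity
stability theorem for the family of all finite groups or for abelian groups
of varying shape.

The description of the irreducibles in Proposition~\ref{prop-irreducible} is
essentially contained in Knop's work on tensor envelopes~\cite{Knop}, and
Meir~\cite{Meir} has constructed related interpolation categories for
automorphism groups of finite modules. We include a direct proof. The algebras
of intertwining operators that arise there vary with $G$. Our main point is
that the multiplicities in $X(G)$ do not see this variation. To show this we
encode subrepresentations by subspaces of a vector space that is independent
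of $G$. This step is inspired by Church's monotonicity~\cite{Church} and by
the noetherian criterion of Gan--Li~\cite{GL}. The functor
$X\mapsto\Hom(X,e_Q)$ was brought into the subject by Gan--Li--Xi~\cite{GLX}.

\section{Preliminaries}
\label{sec-prelim}

In this section we fix notation and recall Goursat's lemma in the form that
we need. For the application to abelian groups it is convenient to treat
modules alongside groups.

\begin{hypothesis}\label{hyp}
 In Sections~\ref{sec-prelim} to~\ref{sec-stability}, $\U$ is either a full
 subcategory of $\G$ closed under quotients, or the category of finite right
 modules over a finite ring $\Lambda$ and surjective homomorphisms. We use
 the language of groups. In the second case one should read ``submodule''
 for ``subgroup'' and $\Aut$ for $\Out$, and ignore conjugation.
\end{hypothesis}

Every morphism in $\U$ is an epimorphism. It follows that $\Out(H)$ acts
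freely on $\U(G,H)$, and that $\theta^*\colon P(G)\to P(G')$ is injective for
every projective $P$ and every morphism $\theta\colon G'\to G$.

\begin{definition}
 Let $\cH$ be a finite set of objects of $\U$ that is closed under quotients,
 up to isomorphism.
 \begin{itemize}
  \item An object $P$ is \emph{$\cH$-projective} if it is a retract of a
   finite sum of objects $e_H$ with $H\in\cH$. It is \emph{finitely
   projective} if this holds for some $\cH$.
  \item An object has \emph{type $\cH$} if it is the homology of a complex
   $P'\to P\to P''$ of $\cH$-projectives.
  \item For $P$ finitely projective we put $P^\vee(Q)=\Hom(P,e_Q)$.
 \end{itemize}
\end{definition}

By the Yoneda Lemma we have $e_H^\vee(Q)=k[\U(H,Q)]$. Thus $P^\vee(Q)$ is a
finite dimensional $k[\Out(Q)]$-module, and it vanishes for all but finitely
many isomorphism classes $Q$. An object is bounded if and only if it has the
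form $R/R'$, where $R'\leq R\leq P$ and $P$ is finitely projective.

\begin{definition}
 A subgroup of $H\times H'$ is \emph{wide} if it maps onto both factors. We
 write $\Wide(H,H')$ for the set of conjugacy classes of wide subgroups, and
 $\Wide_G(H,H')$ for the subset of those that are isomorphic to a quotient of
 $G$. Given a cospan
 $H\xrightarrow{\alpha}Q\xleftarrow{\alpha'}H'$ in $\U$, we define
 \[ \delta_{\alpha,\alpha'}\colon\Wide(H,H')\to k \]
 to be $1$ on subgroups that are conjugate into the fibre product
 $H\times_QH'$, and $0$ on all others.
\end{definition}

\begin{lemma}\label{lem-goursat}
 The functions $\delta_{\alpha,\alpha'}$, one for each isomorphism class of
 cospans, form a basis for the space of functions on $\Wide(H,H')$.
\end{lemma}
\begin{proof}
 By Goursat's lemma, the wide subgroups are precisely the fibre products, and
 they correspond bijectively to triples consisting of $K\lhd H$,
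 $K'\lhd H'$ and an isomorphism $H/K\simeq H'/K'$. Conjugating the subgroup
 changes the isomorphism by an inner automorphism, and every inner
 automorphism arises in this way. So $\Wide(H,H')$ is in bijection with the
 isomorphism classes of cospans in $\U$. If we list the subgroups by
 increasing order, the matrix of values of the functions $\delta$ is
 unitriangular.
\end{proof}

\section{Homogeneous groups}

In this section we check the examples from the introduction, and compute the
intertwining operators between the representations $e_H(G)$. Note that $G$ is
homogeneous if and only if $\Out(G)$ is transitive on every nonempty set
$\U(G,H)$.

\begin{lemma}\label{lem-examples}
 The following are homogeneous:
 \begin{itemize}
  \item[(a)] the groups $T_{n,s}$;
  \item[(b)] the powers of a nonabelian finite simple group;
  \item[(c)] finite projective modules over a finite ring, and in particular
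   the groups $(\ZZ/p^e)^n$.
 \end{itemize}
\end{lemma}
\begin{proof}
 For (a), let $x_1,\dotsc,x_n$ be the standard generators of $T=T_{n,s}$, and
 let $\varphi,\psi\colon T\to H$ be surjective. Gasch\"utz's
 lemma~\cite{Gaschutz} says that a generating $n$-tuple in a quotient of an
 $n$-generated finite group lifts to a generating $n$-tuple. So there are
 generators $y_1,\dotsc,y_n$ of $T$ with $\psi(y_i)=\varphi(x_i)$. As $T$ is
 a subdirect product of groups in $\U$ of order at most $s$, the kernel of
 the resulting surjection $F_n\to T$ is an intersection of some of the
 subgroups used to define $T$. We therefore get a surjective endomorphism
 $\gamma$ of $T$ with $\gamma(x_i)=y_i$. This is an automorphism, and
 $\psi\gamma=\varphi$.

 For (b), every normal subgroup of $S^n$ is a product of some of the factors,
 so it is enough to use permutations and automorphisms of the factors. For
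 (c), a surjection from a projective module onto $B$ is isomorphic to the sum
 of the projective cover of $B$ and a zero map. The source of the zero map is
 determined by the Krull--Schmidt theorem.
\end{proof}

A morphism $\alpha\colon H\to Q$ gives $\alpha_*\colon e_H(G)\to e_Q(G)$. We
write $\alpha^t\colon e_Q(G)\to e_H(G)$ for the transpose with respect to the
standard bases. Both maps are $\Out(G)$-equivariant, but the second is not
natural in $G$.

\begin{lemma}\label{lem-operators}
 If $G$ is homogeneous, then $\Hom_{\Out(G)}(e_H(G),e_{H'}(G))$ is
 identified with the space of functions on $\Wide_G(H,H')$. The operator
 $(\alpha')^t\alpha_*$ corresponds to the restriction of
 $\delta_{\alpha,\alpha'}$. In particular, these operators span.
\end{lemma}
\begin{proof}
 An equivariant operator is the same as an invariant function on
 $\U(G,H)\times\U(G,H')$. A pair $(\varphi,\varphi')$ has a joint image in
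 $\Wide_G(H,H')$, and every element of this set arises. If two pairs have
 conjugate joint images, we can choose representatives with the same image
 $W$. These are two surjections $G\to W$, so they differ by an automorphism
 of $G$. Thus $\Wide_G(H,H')$ is the set of orbits.

 The matrix entry of $(\alpha')^t\alpha_*$ at $(\varphi,\varphi')$ is $1$ if
 $\alpha\varphi=\alpha'\varphi'$ in $\U$, and $0$ otherwise. As $\alpha$ is
 surjective, this equation holds if and only if the joint image is conjugate
 into the fibre product. The last claim follows from
 Lemma~\ref{lem-goursat}.
\end{proof}

\section{Irreducible representations}

In this section we study the subobjects $L_Q\leq e_Q$.

\begin{construction}\label{con-projection}
 Let $G$ be arbitrary. The standard bilinear form on $e_Q(G)$ is defined and
 positive definite over $\mathbb{Q}$, so we have
 \[ e_Q(G)=L_Q(G)\oplus\sum_{\beta}\beta^t(e_{Q'}(G)), \]
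 where $\beta\colon Q\to Q'$ runs over the non-invertible morphisms. Let
 $\pi_Q$ be the projection onto the first summand. It commutes with both
 $\Out(G)$ and $\Out(Q)$.
\end{construction}

\begin{proposition}\label{prop-irreducible}
 Let $G$ be homogeneous.
 \begin{itemize}
  \item[(a)] For $P$ finitely projective, the map
   $P^\vee(Q)\to\Hom_{\Out(G)}(P(G),L_Q(G))$ sending $f$ to $\pi_Qf$ is
   surjective.
  \item[(b)] Each $L_{Q,V}(G)$ is zero or irreducible. The nonzero ones are
   pairwise non-isomorphic, and the endomorphism ring of such a
   representation is $\End(V)$.
  \item[(c)] Every irreducible constituent of $e_H(G)/L_H(G)$ has the form
   $L_{Q,V}(G)$ for a proper quotient $Q$ of $H$.
 \end{itemize}
\end{proposition}
\begin{proof}
 For (a) we may assume that $P=e_H$. By Lemma~\ref{lem-operators}, the target
 is spanned by operators $\pi_Q(\alpha')^t\alpha_*$. Such an operator
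 vanishes unless $\alpha'$ is invertible, in which case it is
 $\pi_Q((\alpha')^{-1}\alpha)_*$.

 By (a) and Maschke's theorem, $\Hom_{\Out(G)}(L_H(G),L_Q(G))$ is spanned by
 the restrictions of the maps $\pi_Q\alpha_*$ with $\alpha\in\U(H,Q)$. These
 vanish unless $\alpha$ is invertible. So the Hom space is zero for
 $H\not\simeq Q$, and $k[\Out(Q)]$ maps onto $\End_{\Out(G)}(L_Q(G))$. Now
 $L_{Q,V}(G)$ is the image of a primitive idempotent in the semisimple
 algebra $k[\Out(Q)]$ acting on $L_Q(G)$, and (b) follows. Part~(c) follows
 from Construction~\ref{con-projection} by induction on $|H|$.
\end{proof}

We will say that a nonzero representation $L_{Q,V}(G)$ has \emph{level}
$|Q|$.

\section{Stability}
\label{sec-stability}

In this section we prove Theorems~\ref{thm-tower} and~\ref{thm-uniform}. The
projections $\pi_Q$ are not natural in $G$, so we begin with a definition
that does not mention them.

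\begin{definition}\label{def-ann}
 Let $P$ be finitely projective, and let $Y$ be any subspace of $P(G)$. We
 put
 \begin{align*}
  Y^{\geq n} &= \{y\in Y\mid g(y)=0 \text{ for all } g\in P^\vee(Q')
                  \text{ with } |Q'|<n\}, \\
  \Ann_Q(Y) &= \{f\in P^\vee(Q)\mid f(Y^{\geq|Q|})=0\}.
 \end{align*}
\end{definition}

Note that $\Ann_Q(Y)$ is a $k[\Out(Q)]$-submodule of $P^\vee(Q)$, and that
the latter does not depend on $G$.

\begin{lemma}\label{lem-monotone}
 Let $\theta\colon G'\to G$ be a morphism, and let $Y\leq P(G)$ and
 $Y'\leq P(G')$ be subspaces with $\theta^*Y\leq Y'$. Then
 $\Ann_Q(Y')\leq\Ann_Q(Y)$.
\end{lemma}
\begin{proof}
 Naturality gives $\theta^*(Y^{\geq n})\leq(Y')^{\geq n}$. So if
 $f\in\Ann_Q(Y')$ and $y\in Y^{\geq|Q|}$, then
 $\theta^*f(y)=f(\theta^*y)=0$. As $\theta^*$ is injective on $e_Q(G)$, we
 get $f(y)=0$.
\end{proof}

\begin{proposition}\label{prop-ann}
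 Let $G$ be homogeneous and let $Y\leq P(G)$ be a subrepresentation. Then
 $f\mapsto\pi_Qf|_Y$ induces an isomorphism
 \[ P^\vee(Q)/\Ann_Q(Y)\simeq\Hom_{\Out(G)}(Y,L_Q(G)). \]
 In particular, the annihilators of $Y$ determine all the multiplicities
 $m_{Q,V}(Y)$, and two nested subrepresentations with the same annihilators
 are equal.
\end{proposition}
\begin{proof}
 The map is surjective by Proposition~\ref{prop-irreducible}(a), because maps
 out of $Y$ extend over $P(G)$. To find the kernel, put $n=|Q|$ and write
 $Y=Y_-\oplus Y_+$, where the constituents of $Y_-$ have level less than $n$
 and those of $Y_+$ have level at least $n$.

 We claim that $Y_+=Y^{\geq n}$. If $|Q'|<n$ then all constituents of
 $e_{Q'}(G)$ have level less than $n$, so $Y_+\leq Y^{\geq n}$. Conversely,
 $Y^{\geq n}$ is a subrepresentation. If it had a constituent of level less
 than $n$, it would admit a nonzero map to $L_{Q'}(G)$ for some $Q'$ with
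 $|Q'|<n$. This would be the restriction of a map $\pi_{Q'}g$, contrary to
 the definition of $Y^{\geq n}$.

 Now let $f\in P^\vee(Q)$. Proposition~\ref{prop-irreducible} shows that
 $f(Y_+)\leq L_Q(G)$ and $\pi_Qf(Y_-)=0$. Thus $\pi_Qf(Y)=f(Y^{\geq n})$,
 which identifies the kernel. Tensoring with $V$ gives
 \begin{equation}\label{eq-mult}
  m_{Q,V}(Y)\cdot\dim\End(V)
   =\dim\bigl(V\otimes_{k[\Out(Q)]}P^\vee(Q)/\Ann_Q(Y)\bigr).
 \end{equation}
 All constituents of $Y$ have the form $L_{Q,V}(G)$, so the last claim
 follows.
\end{proof}

\begin{proposition}\label{prop-compare}
 Let $X=R/R'$, where $R'\leq R\leq P$ and $P$ is finitely projective. Let
 $G,G'\in\U$ be homogeneous, and suppose that for all $Q$ we have
 \[ \Ann_Q(R(G))=\Ann_Q(R(G')) \qquad\text{and}\qquad
    \Ann_Q(R'(G))=\Ann_Q(R'(G')). \]
 Then $X(G)$ and $X(G')$ have the same multiplicities. Moreover, for any
 morphism $\theta\colon G'\to G$, the map $\theta^*\colon X(G)\to X(G')$ is
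 injective and its image generates.
\end{proposition}
\begin{proof}
 The first claim follows from~\eqref{eq-mult}. Let $Y'\leq R(G')$ be the
 subrepresentation generated by $\theta^*R(G)$. Lemma~\ref{lem-monotone}
 gives
 \[ \Ann_Q(R(G'))\leq\Ann_Q(Y')\leq\Ann_Q(R(G)). \]
 The outer terms agree, so $Y'=R(G')$ by Proposition~\ref{prop-ann}.

 Next, put $Y=\{y\in R(G)\mid\theta^*y\in R'(G')\}$, which contains $R'(G)$.
 For $\gamma\in\Out(G)$, homogeneity of $G'$ gives $\gamma'\in\Out(G')$ with
 $\gamma\theta=\theta\gamma'$. So $Y$ is a subrepresentation. This time we
 have
 \[ \Ann_Q(R'(G'))\leq\Ann_Q(Y)\leq\Ann_Q(R'(G)), \]
 so $Y=R'(G)$. This says that $\theta^*$ is injective on $X(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tower}]
 Write $X=R/R'$ as above. By Lemma~\ref{lem-monotone}, the spaces
 $\bigoplus_Q\Ann_Q(R(G_n))$ form a descending chain in the finite
 dimensional space $\bigoplus_QP^\vee(Q)$, and the same holds for $R'$. Both
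 chains are eventually constant, so Proposition~\ref{prop-compare} applies.
\end{proof}

To obtain a stable range we must compute the annihilators.

\begin{lemma}\label{lem-ann-generator}
 Let $G$ be homogeneous. The subspace $\Ann_Q(e_H(G))\leq k[\U(H,Q)]$ depends
 only on the subset $\Wide_G(H,Q)$ of $\Wide(H,Q)$. It is zero if this subset
 is the whole set.
\end{lemma}
\begin{proof}
 Let $f=\sum_\alpha f_\alpha\alpha\in k[\U(H,Q)]$. We claim that $\pi_Qf=0$
 on $e_H(G)$ if and only if $f$ acts as a linear combination of operators
 $\beta^t\gamma_*$, for cospans
 $H\xrightarrow{\gamma}Q'\xleftarrow{\beta}Q$ with $|Q'|<|Q|$. One direction
 is clear, as $\pi_Q\beta^t=0$. Conversely, if $\pi_Qf=0$ then $f$ lands in
 the second summand in Construction~\ref{con-projection}. By Maschke's
 theorem we can then write $f=\sum_\beta\beta^th_\beta$ for equivariant maps
 $h_\beta\colon e_H(G)\to e_{Q'}(G)$. Expanding each $h_\beta$ by
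 Lemma~\ref{lem-operators} proves the claim.

 By Proposition~\ref{prop-ann} and Lemma~\ref{lem-operators}, it follows that
 $f$ lies in the annihilator if and only if the function
 $\sum_\alpha f_\alpha\delta_{\alpha,1}$ agrees on $\Wide_G(H,Q)$ with a
 linear combination of the functions $\delta_{\gamma,\beta}$ with
 $|Q'|<|Q|$. This condition involves $G$ only through the set
 $\Wide_G(H,Q)$. The cospans $(\alpha,1)$ are pairwise non-isomorphic, so the
 last claim follows from Lemma~\ref{lem-goursat}.
\end{proof}

We can now prove a more precise form of Theorem~\ref{thm-uniform}. To recover
that theorem, take $\cH$ to contain all groups in $\U$ of order at most $N$.

\begin{theorem}\label{thm-precise}
 Let $X$ have type $\cH$. Then the conclusions of Theorem~\ref{thm-uniform}
 hold with $\Sigma(G)$ replaced by the family of sets $\Wide_G(H,H')$ for
 $H,H'\in\cH$, and with the sum in~(c) taken over $Q\in\cH$.
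\end{theorem}
\begin{proof}
 For an $\cH$-projective object $P$, put $J(P)=\Ann_Q(P(G))$. This is the
 kernel of the map in Proposition~\ref{prop-irreducible}(a), which is natural
 in $P$. So $J$ commutes with finite sums and retracts, and
 Lemma~\ref{lem-ann-generator} shows that it depends only on the given family
 of sets.

 Write $X$ as the homology of $P'\xrightarrow{a}P\xrightarrow{b}P''$, and put
 $R=\ker(b)$ and $R'=\operatorname{image}(a)$. An equivariant map
 $P(G)\to L_Q(G)$ vanishes on $R(G)$ if and only if it factors through $b$.
 Using Propositions~\ref{prop-irreducible}(a) and~\ref{prop-ann}, we get
 \[ \Ann_Q(R(G))=J(P)+(P'')^\vee(Q)\circ b,
    \qquad
    \Ann_Q(R'(G))=\{f\mid fa\in J(P')\}. \]
 Parts (a) and (b) now follow from Proposition~\ref{prop-compare}.

 For (c), apply (a) to the objects $e_{H,V}$ with $H\in\cH$. By
 Proposition~\ref{prop-irreducible}(c), the class $[e_{H,V}(G)]$ is
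 $[L_{H,V}(G)]$ plus terms of lower level, with coefficients that depend only
 on the given family of sets. This system is unitriangular, so we can solve
 it for the classes $[L_{H,V}(G)]$ and substitute into $[X(G)]$.
\end{proof}

\begin{remark}\label{rem-sharp}
 Let $\U$ be a multiplicative global family, and take $s\geq N^2$. A group in
 $\U$ of order at most $N^2$ is a quotient of $T_{n,s}$ if and only if it can
 be generated by $n$ elements, which is automatic for $n\geq 2\log_2N$. This
 gives the stable range in the introduction. The dimension formula follows
 from Theorem~\ref{thm-uniform}(c), together with Hall's
 count~\cite{Hall} of $\sum_{K\leq Q}\mu(K,Q)|K|^n$ generating $n$-tuples in
 $Q$.

 For sharpness, note that the multiplicities in $e_H(G)$ determine the
 dimension of its endomorphism algebra, which is $|\Wide_G(H,H)|$. So the
 sequence $e_H(T_{n,s})$ cannot be stable until every wide subgroup of
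 $H\times H$ can be generated by $n$ elements. For $H=C_2^r$ this requires
 $n\geq 2r=2\log_2|H|$.
\end{remark}

\section{Abelian groups}
\label{sec-abelian}

In this section we prove Theorem~\ref{thm-abelian}, by passing to a category
in which every abelian group of exponent dividing $\ell$ becomes homogeneous.

\begin{construction}
 Put $C=\bigoplus_q\ZZ/q$, where $q>1$ runs over the prime powers dividing
 $\ell$. Let $\Lambda=\End(C)$, and let $\epsilon_q\in\Lambda$ be the
 projection onto $\ZZ/q$. For a finite abelian group $A$ with $\ell A=0$ we
 have a right $\Lambda$-module
 \[ \widehat{A}=\Hom(C,A)\simeq\bigoplus_q(\epsilon_q\Lambda)^{a_q(A)}. \]
 The modules $\epsilon_q\Lambda$ are the distinct indecomposable projectives.
 The functor $A\mapsto\widehat{A}$ is full and faithful, with left adjoint
 $u(B)=B\otimes_\Lambda C$, see~\cite[Section II.2]{ARS}. In particular
 $u(\widehat{A})=A$ and $\Aut_\Lambda(\widehat{A})=\Aut(A)$.
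\end{construction}

The module $\widehat{A}$ is homogeneous by Lemma~\ref{lem-examples}(c). So
for each finite $\Lambda$-module $B$ and irreducible $k[\Aut(B)]$-module $V$
we have a representation $L_{B,V}(\widehat{A})$ of $\Aut(A)$. By
Proposition~\ref{prop-irreducible}, the nonzero ones are irreducible and
pairwise distinct.

As $u$ is right exact it preserves surjections. We can therefore pull back
$X\in\A\Z$ to a functor $u^*X$ on finite $\Lambda$-modules and surjections,
and we have $(u^*X)(\widehat{A})=X(A)$.

\begin{lemma}\label{lem-pullback}
 If $\ell H=0$ then $u^*e_H\simeq\bigoplus_Be_B$, where $B$ runs over the
 submodules of $\widehat{H}$ for which $u(B)\to H$ is surjective.
\end{lemma}
\begin{proof}
 Homomorphisms $u(M)\to H$ correspond to $\Lambda$-linear maps
 $M\to\widehat{H}$. Such a map factors uniquely as a surjection onto a
 submodule $B$ followed by the inclusion. As $u(M)\to u(B)$ is surjective,
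 the original homomorphism is surjective if and only if $u(B)\to H$ is. This
 decomposition is natural for surjections $M'\to M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-abelian}]
 The functor $u^*$ is exact. So Lemma~\ref{lem-pullback} shows that $u^*X$
 has type $\cH$, where $\cH$ consists of the subquotients of the modules
 $\widehat{H}$ for the groups $H$ in the defining complex.

 If $B\in\cH$ then $B\epsilon_q$ is a subquotient of $\Hom(\ZZ/q,H)$ for one
 of these groups, so it can be generated by $r$ elements. Thus, if
 $W\leq B\times B'$ with $B,B'\in\cH$, then each group $W\epsilon_q$ can be
 generated by $2r$ elements. It follows that $W$ is a quotient of
 $\bigoplus_q(\epsilon_q\Lambda)^{2r}$, so the projective cover of $W$ has
 the form $\bigoplus_q(\epsilon_q\Lambda)^{t_q}$ with $t_q\leq 2r$. Now $W$
 is a quotient of $\widehat{A}$ if and only if $t_q\leq a_q(A)$ for all $q$.
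 The sets $\Wide_{\widehat{A}}(B,B')$ therefore depend only on the numbers
 $\min(a_q(A),2r)$. A split surjection $A'\to A$ gives a surjection
 $\widehat{A'}\to\widehat{A}$, so (a) and (b) follow from
 Theorem~\ref{thm-precise}.

 For (c), the map $X(A/\ell A)\to X(A)$ is an isomorphism, because this holds
 for each term of the defining complex. So we may assume that $\ell A=0$. By
 Theorem~\ref{thm-precise}, on each region $\dim X(A)$ is a fixed rational
 linear combination of the numbers of surjections $\widehat{A}\to B$ for
 $B\in\cH$. By M\"obius inversion over submodules, these are in turn fixed
 linear combinations of the numbers
 \[ |\Hom_\Lambda(\widehat{A},B')|=\prod_q|B'\epsilon_q|^{a_q}. \]
 Each $|B'\epsilon_q|$ is a power of the prime dividing $q$, which gives the
 claim.
\end{proof}

\section{Sufficiently free groups}

In this section we prove Theorem~\ref{thm-free}, so $\U$ is a multiplicative
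global family. Put $T_n=T_{n,n}$. These groups lie in $\U$ and form a tower
of homogeneous groups. Every group in $\U$ of order at most $n$ is a quotient
of $T_n$, and homogeneity then shows that $T_n$ is $n$-free.

\begin{construction}
 Fix $d\geq 1$, and let $\U_{\leq d}$ be the subcategory of groups of order
 at most $d$. For $G\in\U$ we define \emph{covariant} functors on
 $\U_{\leq d}$ by
 \[ M_G(H)=e_H(G),\qquad
    I_G(H)=\bigoplus_{|Q|\leq d}\Hom_{\Out(Q)}\bigl(k[\U(H,Q)],L_Q(G)\bigr),
 \]
 where the sum runs over isomorphism classes. The functor $I_G$ is injective,
 because its summands are coinduced from modules over the semisimple algebras
 $k[\Out(Q)]$. There is an $\Out(G)$-equivariant natural map
 $\eta_G\colon M_G\to I_G$, whose $Q$-component sends $x$ to the map
 $\alpha\mapsto\pi_Q\alpha_*(x)$.
\end{construction}

\begin{lemma}\label{lem-envelope}
 The map $\eta_G$ is an injective envelope. It is an isomorphism if $G=T_n$
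 with $n\geq d^2$.
\end{lemma}
\begin{proof}
 Call an element of a covariant functor \emph{primitive} if it is killed by
 all non-invertible morphisms. Every nonzero subfunctor contains a nonzero
 primitive element, as we see by looking at a group of least order where it
 is nonzero. The primitive elements of $M_G(Q)$ form the space $L_Q(G)$, and
 $\eta_G$ maps this isomorphically onto the $Q$-summand of $I_G(Q)$, which is
 the space of primitive elements there. So $\eta_G$ is a monomorphism with
 essential image.

 Now let $G=T_n$ with $n\geq d^2$. By Lemma~\ref{lem-ann-generator} and
 Proposition~\ref{prop-ann}, for $H,Q\in\U_{\leq d}$ we have
 \[ k[\U(H,Q)]\simeq\Hom_{\Out(G)}(e_H(G),L_Q(G)),\qquad
    k[\Out(Q)]\simeq\End_{\Out(G)}(L_Q(G)). \]
 So at $H$, the map $\eta_G$ is the case $Y=e_H(G)$ of the canonical map
 \[ Y\to\bigoplus_Q\Hom_{\End(L_Q(G))}
      \bigl(\Hom_{\Out(G)}(Y,L_Q(G)),L_Q(G)\bigr). \]
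 This is an isomorphism for $Y=L_Q(G)$, and hence for all finite sums of
 summands of such representations. That includes $e_H(G)$, by
 Proposition~\ref{prop-irreducible}(c).
\end{proof}

We next transfer this from the groups $T_n$ to all sufficiently free groups,
by the method of acyclic carriers.

\begin{proposition}\label{prop-injective}
 For each $d$ there exists $N$ such that $M_G$ is injective, and so $\eta_G$
 is an isomorphism, for every $N$-free group $G$.
\end{proposition}
\begin{proof}
 Let $S$ be the sum of the simple covariant functors on $\U_{\leq d}$. It has
 a finite resolution $Y_\bullet$ by finite dimensional projectives. Indeed,
 passing to the kernel of a projective cover lowers the largest order of a
 group at which a functor is nonzero. Put $K^j(G)=\Hom(Y_j,M_G)$. By the
 Yoneda Lemma, $K^\bullet$ is a bounded complex in $\A\U$ whose terms are
 finite sums of objects $e_{H,V}$ with $|H|\leq d$. Its cohomology at $G$ is
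 $\Ext^*(S,M_G)$. It will suffice to show that this vanishes in positive
 degrees. By Lemma~\ref{lem-envelope} this holds for $G=T_n$ with
 $n\geq d^2$.

 For a quotient $A$ of $G$ we regard $K^\bullet(A)$ as a subcomplex of
 $K^\bullet(G)$. Say that an element has \emph{size at most $t$} if it lies
 in such a subcomplex with $|A|\leq t$. By intersecting kernels, we see that
 a linear combination of elements of sizes $t_1,\dotsc,t_i$ has size at most
 $t_1\dotsm t_i$. The space $e_{H,V}(G)$ is a direct sum of copies of $V$,
 indexed by the normal subgroups of $G$ with quotient isomorphic to $H$. So
 $K^\bullet(G)$ has a basis of elements of size at most $d$, such that each
 subcomplex $K^\bullet(A)$ is spanned by basis elements. In particular there
 is a constant $c$, independent of $G$, such that the differential $\partial$
 sends each basis element to a combination of at most $c$ basis elements.

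 By downward induction on $j\geq 1$ we construct numbers $N_j$, independent
 of $G$, and maps $h\colon K^j(G)\to K^{j-1}(G)$ for $G$ sufficiently free.
 They will satisfy $\partial h+h\partial=1$ on $K^j(G)$, and $h$ will send
 basis elements to elements of size at most $N_j$. For large $j$ we take
 $h=0$ and $N_j=1$. For the induction step, let $x\in K^j(G)$ be a basis
 element. Then $y=x-h\partial x$ is a cocycle of size at most
 $t=dN_{j+1}^c$, so it lies in $K^j(A)$ for a quotient $A$ of order at most
 $t$. Put $n=\max(t,d^2)$ and $N_j=|T_n|$, and choose a surjection
 $T_n\to A$. If $G$ is $N_j$-free then $G\to A$ lifts to a surjection
 $G\to T_n$. As $K^\bullet(T_n)$ is exact in degree $j$, we can choose
 $h(x)\in K^{j-1}(T_n)$ with $\partial h(x)=y$. This completes the induction,
 and we take $N=\max_jN_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
 Suppose first that $X$ is the cokernel of a map $P'\to P$ between finite
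 sums of objects $e_H$ with $|H|\leq d$. Let $N$ be as in
 Proposition~\ref{prop-injective}. For any $G$, the Yoneda Lemma gives
 $P(G)=\Hom(P^\vee,M_G)$, naturally in $P$ and $G$. Thus $X(G)$ is obtained
 by applying a fixed additive functor to $M_G$. If $G$ is $N$-free then
 $M_G\simeq I_G$ equivariantly, and so
 \begin{equation}\label{eq-free}
  X(G)\simeq\bigoplus_{|Q|\leq d}
   \Hom_{\Out(Q)}\bigl(\Hom(X,e_Q),L_Q(G)\bigr).
 \end{equation}
 This gives (a), with the stated multiplicities. Applying~\eqref{eq-free} to
 the objects $e_{H,V}$ with $|H|\leq d$ gives a unitriangular system, and (b)
 follows by solving it. For (c), any morphism $G'\to G$ induces a
 monomorphism $M_G\to M_{G'}$. This splits because $M_G$ is injective, so
 $X(G)\to X(G')$ is injective.

 Now let $X=R/R'$ with $R'\leq R\leq P$, where $P$ is a finite sum of
 generators. Apply Theorem~\ref{thm-tower}(b) to $R$ and $R'$ along the tower
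 $(T_n)$. If $R_0\leq R$ and $R_0'\leq R'$ are the subobjects generated by
 the values at $T_{n_0}$ for large $n_0$, we find that $R_0(T_n)=R(T_n)$ and
 $R'_0(T_n)=R'(T_n)$ for all $n\geq n_0$. The objects $P/R_0$ and $P/R_0'$
 are finitely presented. Choose $N$ so that the previous paragraph applies to
 both, and let $G$ be $N$-free.

 Choose a surjection $T_n\to G$ with $n\geq n_0$. The image of $R(G)$ in
 $(P/R_0)(T_n)$ is zero, so (c) for $P/R_0$ gives $R(G)=R_0(G)$. In the same
 way $R'(G)=R'_0(G)$. We therefore have an exact sequence
 \[ 0\to X(G)\to(P/R'_0)(G)\to(P/R_0)(G)\to 0. \]
 Subtracting the formulae for the last two terms gives (b). It also gives
 $[X(G)]=\sum m_{Q,V}[L_{Q,V}(G)]$ for integers $m_{Q,V}$ that do not depend
 on $G$. These are nonnegative, because for large $n$ the representations
 $L_{Q,V}(T_n)$ in question are nonzero, irreducible and distinct. This
 proves (a). For (c), given $G'\to G$ we choose a surjection $T_n\to G'$ with
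 $n\geq n_0$. The composite $X(G)\to X(G')\to X(T_n)$ is injective, by (c)
 for $P/R'_0$.

 Finally, if $X$ is finitely generated we can take $R=R_0=P$. A map
 $P\to e_{Q,V}$ that kills $R'_0$ also kills $R'$, because it does so at each
 large $T_n$, and the structure maps of $e_{Q,V}$ are injective. So
 $\Hom(X,e_{Q,V})=\Hom(P/R'_0,e_{Q,V})$, which gives the formula for
 $m_{Q,V}$.
\end{proof}

\begin{remark}
 The freeness hypothesis is necessary for these formulae. Given a morphism
 $B\to A$, let $X$ be the cokernel of $e_B\to e_A$. This vanishes at $T_n$
 for large $n$, so all the numbers $m_{Q,V}$ are zero. Thus (a) holds at $G$
 if and only if $X(G)=0$, which means that every surjection $G\to A$ lifts to
 $B$.
\end{remark}

\section{Global spectra and a counterexample}

In this section we deduce Theorem~\ref{thm-spectra}, and then explain why our
theorems cannot be extended to arbitrary groups.

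\begin{proof}[Proof of Theorem~\ref{thm-spectra}]
 Take $k=\mathbb{Q}$. The homotopy category of rational $\U$-global spectra
 is equivalent to the derived category of $\A\U$, in such a way that
 $\pi_j(\Phi^GE)$ is the value at $G$ of the $j$th homology of the
 corresponding complex; see~\cite[Theorem 4.5.29]{Schwede}
 and~\cite[Theorem D]{BBPSW2}. The derived category is compactly generated by
 the projective objects $e_H$. Its compact objects are therefore those that
 are isomorphic to bounded complexes of finitely projective objects. The
 homology of such a complex has finite degree by definition.
\end{proof}

\begin{example}\label{ex-graphs}
 Let $S$ be a nonabelian finite simple group, and let $M$ be a nontrivial
 absolutely irreducible $\mathbb{F}_p[S]$-module for some prime $p$. For a
 finite simple graph $\Gamma$ with vertex set $\Gamma_0$ and edge set
 $\Gamma_1$, put
 \[ G_\Gamma=M_\Gamma\rtimes S^{\Gamma_0},\qquad
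    M_\Gamma=\bigoplus_{\{u,v\}\in\Gamma_1}M_u\otimes M_v, \]
 where $M_u$ denotes $M$ with the action of the factor indexed by $u$.

 We claim that the normal subgroups of $G_\Gamma$ are just the kernels of the
 projections to $G_{\Gamma'}$ for subgraphs $\Gamma'\leq\Gamma$. Indeed, the
 image of a normal subgroup $K$ in $S^{\Gamma_0}$ is $S^J$ for some subset
 $J$. The summands of $M_\Gamma$ are distinct irreducible modules, so
 $K\cap M_\Gamma$ is a sum of some of them. Taking commutators shows that it
 contains all those whose edge meets $J$. After dividing by $K\cap M_\Gamma$
 the group becomes $G_{\Gamma'}\times S^J$ for a subgraph $\Gamma'$, and the
 image of $K$ is a perfect subgroup of $M_{\Gamma'}\times S^J$ that maps onto
 $S^J$. It is therefore equal to $S^J$.

 Let $D$ be the group attached to a single edge. For any $H$, the space
 $e_{H,k}(G)$ has a basis consisting of the normal subgroups of $G$ with
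 quotient isomorphic to $H$. Define $e_{D,k}\to e_{S,k}$ by sending such a
 subgroup to the sum of the larger normal subgroups with quotient $S$, and
 let $X$ be the cokernel. This is finitely presented. At $G_\Gamma$ our map
 sends each edge to the sum of its ends, so $\dim X(G_\Gamma)$ is the number
 of bipartite components of $\Gamma$.

 Now fix $N$ and $t$. Let $\Gamma(j)$, for $1\leq j\leq t$, be disjoint
 unions of $j$ very long even cycles, all with the same total number of
 vertices. A small connected graph has the same number of homomorphisms to
 each $\Gamma(j)$. By taking products and using inclusion--exclusion, we see
 that the $\Gamma(j)$ have the same number of small subgraphs of each
 isomorphism type. So $\dim e_{H,V}(G_{\Gamma(j)})$ is independent of $j$
 whenever $|H|\leq N$, whereas $\dim X(G_{\Gamma(j)})=j$. As $N$ and $t$ are
 arbitrary, no finite list of expressions $\sum c_{H,V}\dim e_{H,V}(G)$ can
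 account for $\dim X(G)$ on all finite groups.
\end{example}

\end{document}
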